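\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{ass}[dfn]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Blow-up for reaction-diffusion systems through dynamics at infinity: a sharp criterion for stability under diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a stable blow-up of an asymptotically quasi-homogeneous system $u'=f(u)$ remains stable for the parabolic system $u_t=\D\Delta u+f(u)$.
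The blow-up may be generated by an equilibrium, a periodic orbit or a more general attractor at infinity.
No gradient structure or comparison principle is assumed.
The criterion is the sign of the mean of one function $b$ on the attractor, which for a root of the balance law is an explicit algebraic expression.
If the mean is positive, all nearby solutions blow up like the ODE, with sharp uniform estimates, and their profiles are determined by $b$.
If it is negative, arbitrarily small perturbations destroy the ODE behavior.
\end{abstract}

\tableofcontents

\section{Introduction}

Our subject is the relation between finite-time blow-up for an autonomous system of ODEs
\begin{equation}\label{ODE}
u'=f(u)
\end{equation}
and for the reaction-diffusion system
\begin{equation}\label{PDE}
u_t=\D\Delta u+f(u),\qquad x\in\R^d .
\end{equation}
Here $f$ is a smooth vector field on an open set $\cU\subset\R^n$, and $\D$ is a real matrix whose eigenvalues have positive real parts.
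We consider solutions that are bounded in $x$ at each time. Such a solution \emph{blows up} at $T<\infty$ if $\sup_x|u(x,t)|\to\infty$ as $t\to T$.
The solutions of \eqref{ODE} are the spatially homogeneous solutions of \eqref{PDE}.

When $f$ is asymptotically quasi-homogeneous, blow-up for \eqref{ODE} can be read from a flow on the \emph{horizon}, a hypersurface which represents infinity \cite{Mat18}.
Kodani, Matsue, Ochiai and Takayasu \cite{KMOT} identified the equilibria of this flow that generate blow-up with the roots $Y_0$ of an algebraic system, the \emph{balance law}. They also showed that the stability of these equilibria is encoded in a matrix $A$ attached to the root.
Matsue \cite{Mat26} has extended this correspondence to periodic orbits.
The concluding remarks of \cite{KMOT} ask for a counterpart of the theory for parabolic PDEs, and for general invariant sets.

For \eqref{PDE}, the scalar case $u_t=\Delta u+|u|^{p-1}u$ with Sobolev subcritical $p$ is well understood.
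Solutions behave like those of the ODE wherever they are large \cite{MZ98}, the profiles are classified \cite{FK,HV}, and a profile with a logarithmic correction exists and is stable \cite{BK,MZ97}.
Parts of this picture extend to some systems with equal diffusion coefficients \cite{AHV,NZ,Z01}.
For nonscalar $\D$, the results on profiles known to us treat one family of equations at a time. They construct solutions close to a prescribed profile and study the stability of those solutions.
The main instances are the complex Ginzburg--Landau equation \cite{MaZ,CHNW} and a two-component system with unequal diffusion \cite{GNZ}.

\bigskip
This leaves a basic question: \emph{if a blow-up of \eqref{ODE} is stable, is it stable for \eqref{PDE}?}
We show that the answer is decided by the sign of one coefficient.
For a root $Y_0$ of the balance law, it is
\begin{equation}\label{b-root}
b=\frac{\zeta\,\D(I+\Lambda)\Lambda Y_0}{\zeta\,\Lambda Y_0},
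\end{equation}
where $\Lambda$ is the diagonal matrix of blow-up rates and $\zeta$ is a left eigenvector of $A$ for the eigenvalue $1$.
More generally, we treat any attractor on the horizon whose Lyapunov exponents are less than $1/2$ in logarithmic time. Then $b$ is a function on the attractor, and we write $b_-\le b_+$ for the extreme values of its means over invariant measures.
Let $\theta(u)$ be the time which the leading part of \eqref{ODE} needs to blow up from the state $u$.
Our results are the following.
\begin{itemize}
\item If $b_->0$, every initial function with small local oscillation, whose fastest blow-up under \eqref{ODE} is generated by the attractor, leads to type-I blow-up for \eqref{PDE}. Wherever $\theta$ is small,
\[
|\theta^\Lambda\nabla^ju|\le C(\theta|\log\theta|)^{-j/2},\qquad j=1,2
\]
(Theorem \ref{thm-stable}).
\item At each blow-up point, the profile of such a solution is an orbit of the ODE delayed by a quadratic form in $x/\sqrt{(T-t)|\log(T-t)|}$. If $b_-=b_+$, each eigenvalue of the form tends to $0$ or to $1/(4b_\pm)$ (Theorem \ref{thm-profile}). The nondegenerate case occurs, with a single blow-up point, for an open set of data (Theorem \ref{thm-single}).
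\item If $b_+<0$, arbitrarily small smooth perturbations of a homogeneous solution develop a scale-invariant gradient of fixed size (Theorem \ref{thm-unstable}).
\end{itemize}
For equilibria and periodic orbits we have $b_-=b_+$, so the criterion is necessary and sufficient unless this number vanishes.

The first result makes no assumption on the shape of the data. They may have many peaks or degenerate ones, and they include all small $L^\infty$ perturbations of constants.
The criterion recovers the profile constants of \cite{MZ97,MaZ,GNZ} from one formula.
It also gives a threshold on the ratio of diffusion coefficients for the Keyfitz--Kranzer-type system of \cite{KMOT}, and stable blow-up that is neither self-similar nor discretely self-similar.

The proof follows the function $\theta(u(x,t))$.
Near a point that has been approaching blow-up for a long time, this function is close to a quadratic polynomial in $x$.
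Its Hessian $h$ obeys, on average, $dh/ds=-2bh^2$ in the time $s=-\log\theta$.
We establish this law at all points at once, so that no blow-up time, blow-up point or profile has to be selected in advance.

\bigskip
Section \ref{sec-pre} recalls dynamics at infinity and defines $\theta$ and $b$.
Section \ref{sec-main} derives the law for the Hessian and proves the four theorems.
Section \ref{sec-ex} computes the criterion in examples.

\begin{rem}[Relation to earlier methods]\rm
Several ingredients have precedents for particular equations.
The Riccati law for the Hessian is the center manifold equation of \cite{FK,HV}.
Uniform ODE estimates were obtained from a Liouville theorem and rescaling in \cite{MZ98}.
The use of Taylor coefficients at the peak, together with the damping of high derivatives by scaling, appears in \cite{CHNW}.
Comparison with the pointwise ODE for small diffusion goes back at least to \cite{FL}.
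For the Ginzburg--Landau equation, the condition $b>0$ comes from formal analysis (see \cite{PSKK}) and is the hypothesis of \cite{MaZ}.
\end{rem}

\section{Preliminaries: dynamics at infinity and the remaining time}
\label{sec-pre}

Primes on functions of the state denote derivatives. We write $\varphi_t$ for the flow of $f$ and $t_{\max}(v)$ for the maximal existence time in $\cU$ of the orbit of $v$.

\subsection{Asymptotically quasi-homogeneous vector fields}

Fix $k>0$ and $\alpha_1,\dots,\alpha_n\ge0$, not all zero. Put
\[
\Lambda=k^{-1}{\rm diag}(\alpha_1,\dots,\alpha_n),\qquad f_r(v)=r\,r^{\Lambda}f(r^{-\Lambda}v)\quad(r>0).
\]

\begin{ass}\label{ass-f}
There are an open set $\mathcal O\subset\R^n$, invariant under all $r^\Lambda$, a smooth vector field $f_0$ on $\mathcal O$, and $\sigma\in(0,1]$ with the following property.
On each compact subset of $\mathcal O$, the field $f_r$ is defined for small $r$, and $f_r-f_0=O(r^\sigma)$ together with all derivatives.
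Moreover, $\D\Lambda=\Lambda\D$.
\end{ass}

The condition on $f$ holds for every polynomial vector field which is asymptotically quasi-homogeneous of type $\alpha$ and order $k+1$ in the sense of \cite{KMOT}.
The field $f_0$ is the quasi-homogeneous part of $f$, and $(f_0)_r=f_0$. Its flow is denoted by $\varphi^0_t$.

\subsection{Attractors on the horizon}

We represent the horizon by $\mathcal E=\{\omega\in\mathcal O:\sum_{\alpha_i>0}\omega_i^2=1\}$.
With $u=r^{-\Lambda}\omega$ and $d\tau=dt/r$, the equation $u'=f_0(u)$ becomes
\[
\frac{d\omega}{d\tau}=g(\omega):=f_0(\omega)-G(\omega)\Lambda\omega,\qquad \frac{dr}{d\tau}=-G(\omega)r,
\]
where $G$ is the function that makes $g$ tangent to $\mathcal E$.
Let $\psi_\tau$ be the flow of $g$, and let $\Gamma_\tau(\omega)=\int_0^\tau G(\psi_{\tau'}\omega)\,d\tau'$.

A compact invariant set $K_\infty\subset\mathcal E$ is an \emph{attractor} if it has arbitrarily small \emph{trapping neighborhoods}. These are compact neighborhoods $\cN$ with smooth boundary, on which $g$ points strictly inward, such that $\bigcap_{\tau\ge0}\psi_\tau(\cN)=K_\infty$.

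\begin{ass}\label{ass-K}
$K_\infty$ is an attractor, and there are $\tau_1>0$ and $\lambda\in(0,1/2)$ such that
\[
\Gamma_{\tau_1}(\omega)>0,\qquad \|\psi_{\tau_1}'(\omega)\|<e^{\lambda\Gamma_{\tau_1}(\omega)}\qquad(\omega\in K_\infty).
\]
\end{ass}

Sinks and linearly stable periodic orbits satisfy this whenever the mean of $G$ on them is positive.
Positive Lyapunov exponents are allowed.
Both assumptions are in force throughout.
We denote by $\cB$ the set of $v\in\cU$ whose orbit under $f$ blows up with $r\to0$ and ${\rm dist}(\omega,K_\infty)\to0$.

\subsection{The remaining time and the balance law}

For a small trapping neighborhood $\cN$, let $\cC=\{r^{-\Lambda}\omega:r>0,\ \omega\in\cN\}$, and let $\theta(u)$ be the blow-up time of $\varphi^0_t(u)$ for $u\in\cC$.
Let $\Phi_s$ be the flow of the \emph{balance law}
\begin{equation}\label{balance}
\dot Y=-\Lambda Y+f_0(Y),
\end{equation}
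so that $\Phi_s(Y)=e^{-s\Lambda}\varphi^0_{1-e^{-s}}(Y)$.

\begin{lem}\label{lem-theta}
The function $\theta$ is $C^2$ on a neighborhood of $\cC$, and
\begin{equation}\label{theta-id}
\theta(r^{-\Lambda}u)=r\theta(u),\qquad \theta'(u)f_0(u)=-1 .
\end{equation}
The set $M=\cC\cap\{\theta=1\}$ is compact and positively invariant under $\Phi_s$. Moreover,
\begin{equation}\label{lin}
|\Phi_s'(Y)w|\le Ce^{\lambda s}|w|\qquad(Y\in M,\ w\in\ker\theta'(Y),\ s\ge0).
\end{equation}
\end{lem}

\begin{proof}
By continuity, the inequalities in Assumption \ref{ass-K} hold on some trapping neighborhood, and we take $\cN$ in its interior.
Iterating them gives, for $0\le\tau'\le\tau$,
\[
\Gamma_\tau-\Gamma_{\tau'}\ge c(\tau-\tau')-C,\qquad
\|\psi'_{\tau-\tau'}(\psi_{\tau'}\omega)\|\le Ce^{\lambda(\Gamma_\tau-\Gamma_{\tau'})}.
\]
Variation of constants in the second variational equation then yields
\[
\|\psi_\tau''\|\le C\int_0^\tau e^{\lambda(\Gamma_\tau-\Gamma_{\tau'})}e^{2\lambda\Gamma_{\tau'}}d\tau'\le Ce^{2\lambda\Gamma_\tau}.
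\]
Hence $|\partial_\omega^j\Gamma_\tau|\le Ce^{j\lambda\Gamma_\tau}$ for $j=1,2$, and the first two derivatives of $e^{-\Gamma_\tau}$ are $O(e^{-(1-2\lambda)\Gamma_\tau})$.
Since $\lambda<1/2$, the function $\vartheta=\int_0^\infty e^{-\Gamma_\tau}d\tau$ is $C^2$.
We have $\theta(r^{-\Lambda}\omega)=r\vartheta(\omega)$. This gives \eqref{theta-id} and shows that $M$ is the graph $\{\vartheta(\omega)^\Lambda\omega:\omega\in\cN\}$.

The map $\Phi_s$ sends the point of $M$ over $\omega$ to the point over $\psi_\tau\omega$, where
\[
s=\Gamma_\tau(\omega)+\log\vartheta(\omega)-\log\vartheta(\psi_\tau\omega).
\]
The $\tau$-derivative of the right-hand side is $1/\vartheta(\psi_\tau\omega)\ge c$.
Thus $\Gamma_\tau=s+O(1)$ and $|\partial_\omega\tau|\le Ce^{\lambda s}$, which proves \eqref{lin}.
\end{proof}

Let $K\subset M$ be the part of $M$ over $K_\infty$. It is a compact invariant set of \eqref{balance}.

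\begin{dfn}\rm
For $Y\in M$, put
\[
a(Y)=-\theta'(Y)\,\D f_0(Y),\qquad b(Y)=-\theta'(Y)\,\D f_0'(Y)f_0(Y).
\]
The numbers $b_-$ and $b_+$ are the minimum and the maximum of $\int b\,d\mu$ over the $\Phi$-invariant probability measures $\mu$ on $K$.
\end{dfn}

The expression defining $a$ is invariant under scaling. Its derivative along \eqref{balance} is therefore its derivative along $f_0$:
\begin{equation}\label{adot}
\dot a=b-\theta''(f_0,\D f_0)\quad\text{on }M.
\end{equation}
Limits of empirical measures are invariant. Hence the average of $b$ over an orbit segment in $K$ of length $S$ approaches the interval $[b_-,b_+]$ as $S\to\infty$, uniformly in the segment.

\begin{prop}\label{prop-root}
Let $Y_0\in\mathcal O$ satisfy $f_0(Y_0)=\Lambda Y_0\ne0$, and put $A=-\Lambda+f_0'(Y_0)$.
Suppose that $n-1$ eigenvalues of $A$ have negative real parts.
Then the corresponding equilibrium on the horizon satisfies Assumption \ref{ass-K}, $K=\{Y_0\}$, and $b_\pm$ is given by \eqref{b-root}.
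\end{prop}

\begin{proof}
Euler's identity gives $f_0'(Y_0)\Lambda Y_0=(I+\Lambda)\Lambda Y_0$, that is, $A\Lambda Y_0=\Lambda Y_0$.
Write $Y_0=r^{-\Lambda}\omega_0$. Then $g(\omega_0)=0$ and $G(\omega_0)=r>0$, so $\theta(Y_0)=1$.
Projection onto $\mathcal E$ along the scaling orbits sends \eqref{balance} to a time change of $g$.
So the eigenvalues of $g'(\omega_0)$ are $r$ times those induced by $A$ on $\R^n/\R\Lambda Y_0$; this is the correspondence of \cite{KMOT}.
Hence $\omega_0$ is a sink.
The space $\ker\theta'(Y_0)$ is $A$-invariant and $\theta'(Y_0)\Lambda Y_0=-1$. Therefore $\theta'(Y_0)=-\zeta/(\zeta\Lambda Y_0)$, and \eqref{b-root} follows.
\end{proof}

\begin{rem}\rm
In similarity variables, the linearization of \eqref{PDE} at $Y_0$ is $\D\Delta-\frac12y\cdot\nabla+A$.
It is block triangular on polynomials, with eigenvalues $\lambda_i-j/2$, where $\lambda_i\in{\rm Spec}(A)$ and $j=0,1,2,\dots$.
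These numbers do not depend on $\D$, so they cannot decide stability.
The coefficient $b$ governs the neutral modes $\lambda_i=1$, $j=2$.
\end{rem}

\section{Correspondence between blow-ups with and without diffusion}
\label{sec-main}

The matrix $e^{-|\xi|^2\D}$ is a Schwartz function of $\xi$. Hence $e^{t\D\Delta}$ is uniformly bounded on $L^\infty$, and $\|\nabla e^{t\D\Delta}\|\le Ct^{-1/2}$.
It follows in the usual way that \eqref{PDE} is locally well posed and smoothing for continuous data with values in a compact subset of $\cU$. The solution continues as long as its values stay in such a set.

\subsection{Flat solutions}

Fix a second trapping neighborhood $\cN'$ in the interior of $\cN$, with cone $\cC'$. Write $\cC_r=\cC\cap\{\theta\le r\}$ and $\cC'_r=\cC'\cap\{\theta\le r\}$.
Because $g$ points strictly inward, we can choose $r_1\in(0,1/2)$ with $\cC_{2r_1}\subset\cU$ and the following property:
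\begin{itemize}
\item[(T)] a curve along which $|\theta\,\theta^\Lambda(u'-f(u))|$ is sufficiently small cannot leave $\cC'_{r_1}$, and it satisfies $-2\le d\theta/dt\le-1/2$ there.
\end{itemize}

The parts of a solution that stay bounded will lie in a compact set $\cX\subset\cU$, possibly empty.
Let $\cX_+\subset\cU$ be a compact neighborhood of $\cX$, and choose $r_2<r_1$ with $\cC_{2r_2}\cap\cX_+=\emptyset$.
On $\cW=\cX_+\cup\cC_{2r_1}$ define the \emph{local time scale}
\[
\rho=\min(\theta,r_2)\ \text{ on }\cC_{2r_1},\qquad \rho=r_2\ \text{ on }\cX_+ .
\]
For $u\in\cW$, each derivative of $f_\rho$ at $\rho^\Lambda u$ is bounded uniformly in $u$.

Given $\ep_0>0$ and $\kappa\in[0,1]$, define a \emph{weight} $\ep$, a length $\ell$ and normalized derivatives $u_j$ by
\begin{equation}\label{weights}
\ep=\frac{1}{\ep_0^{-1}+\kappa|\log\rho|},\qquad \ell=\sqrt{\rho/\ep},\qquad u_j=\ell^j\rho^\Lambda\nabla^ju .
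\end{equation}
These are functions of $(x,t)$ through $\rho=\rho(u(x,t))$.
We let $|u_j|$ be the largest Euclidean norm of the vectors $\ell^j\rho^\Lambda\partial^\gamma u$ with $|\gamma|=j$.
An integer $m\ge6$ will be fixed in Lemma \ref{lem-close}.

\begin{dfn}\rm
Let $u$ be a solution such that $u(\cdot,0)$ is bounded with all derivatives and has values in $\cX\cup\cC'_{r_1}$. Put
\[
\rho_0=\inf_x\rho(x,0),\qquad \iota=\max_{1\le j\le m}\sup_x|u_j(x,0)| .
\]
We call $u$ \emph{flat} on $[0,t_1]$ if $u\in\cW$ and $|u_j|\le1$ for $1\le j\le m$ on $\R^d\times[0,t_1]$.
The \emph{age} of a point $(x,t)$ is $t/\rho(x,t)$.
\end{dfn}

We always take $\ep_0$ and $\rho_0$ small. Constants do not depend on $u$, $\ep_0$, $\rho_0$ or $\kappa$.
A flat solution satisfies
\begin{gather}
|\nabla\rho|\le C\rho/\ell,\qquad |\nabla\ell|\le C,\qquad |\rho\,\rho^\Lambda\D\Delta u|\le C\ep, \label{lip}\\
\partial_t\theta=-1+O(\ep+\theta^\sigma)\qquad\text{where }\rho<r_2. \label{clock}
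\end{gather}
By (T), values that start in $\cC'_{r_1}$ stay there. Hence $t_1\le2\rho_0$.
Values that start in $\cX$ then move by $O(\rho_0)$.
So $\rho$ is nonincreasing in $t$, and $u$ stays in a compact subset of the interior of $\cW$ as long as $\inf\rho>0$.
In particular, a flat solution with $|u_j|\le1/2$ for all $1\le j\le m$ stays flat a little longer.

The first lemma reduces everything to the gradient.

\begin{lem}\label{lem-close}
There are $m\ge6$ and $\eta_1>0$ with the following property.
If $\ep_0,\rho_0,\iota\le\eta_1$, $u$ is flat on $[0,t_1]$, and $|u_1|\le\eta_1$ there, then $|u_j|\le1/2$ there for $1\le j\le m$.
\end{lem}

\begin{proof}
By \eqref{lip}, $\rho$ and $\ell$ vary by a bounded factor on balls of radius $c\ell$.
Interpolation between $u_1$ and $u_m$ on these balls gives
\[
\mu:=\max_{1\le j<m}\sup|u_j|\le C_m\eta_1^{1/m}.
\]
It remains to estimate $u_m$ at a point $(x_0,t_0)$. Let $\rho_*$ and $\ell_*$ be the values of $\rho$ and $\ell$ at that point.
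For $|\gamma|=m$, put
\[
w(y,\tau)=\ell_*^m\rho_*^\Lambda(\partial^\gamma u)(x_0+\sqrt{\rho_*}\,y,\ t_0+\rho_*\tau)
\]
on the cylinder $|y|\le R$, $-\tau_0\le\tau\le0$, where $\tau_0=\min(1,t_0/\rho_*)$.
If $R\sqrt{\ep_0}$ is small, then $1/2\le\rho/\rho_*\le4$ on the cylinder, and
\[
w_\tau=\D\Delta w+Vw+F,\qquad |V|\le C,\quad |F|\le C_m\mu,\quad |w|\le C_m .
\]
Here $V=f_{\rho_*}'(\rho_*^\Lambda u)$ does not depend on $m$, and $F$ collects products of derivatives of order less than $m$.

Take a cutoff $\chi$ supported in $\{|y|\le R\}$, with $\chi(0)=1$ and $|\nabla^i\chi|\le CR^{-i}$. Then
\[
(\partial_\tau-\D\Delta-V)(\chi w)=\chi F+\D\big(w\,\Delta\chi-2\,{\rm div}(w\otimes\nabla\chi)\big).
\]
Duhamel's formula and Gronwall's inequality give
\[
|w(0,0)|\le C_0\sup_{|y|\le R}|w(y,-\tau_0)|+C_m(\mu+R^{-1}),
\]
with $C_0$ independent of $m$.
If $t_0\le\rho_*$, the supremum is at most $C_m\iota$.
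Otherwise $\rho_*<2\rho_0$, and (T) gives $\rho(x_0,t_0-\rho_*)\ge\frac32\rho_*$.
Then $\rho\ge\rho_*$ and $\ell\ge1.1\,\ell_*$ on the bottom of the cylinder, so the supremum is at most $1.1^{-m}$.
Choose $m$ with $1.1^{-m}C_0\le1/4$, then $R$ large, and finally $\eta_1$ small.
\end{proof}

\subsection{Points of bounded age and of large age}

At points of bounded age, diffusion is negligible.

\begin{lem}\label{lem-young}
Let $S>0$, let $u$ be flat on $[0,t]$ with $\ep_0$ small depending on $S$, and put $\hat u(x,t)=\varphi_t(u(x,0))$.
If $(x,t)$ has age at most $S$, then at this point
\[
|\ell^j\rho^\Lambda\nabla^j(u-\hat u)|\le C_S\,\ep_0\quad(j=0,1,2),\qquad |u_1|+|u_2|\le C_S(\iota+\ep_0).
\]
\end{lem}

\begin{proof}
On $[0,t]$, the function $\rho(x,\cdot)$ varies by a factor of at most $1+2S$.
Measure time in units of $\rho(x,t)$, and normalize the derivatives as at $(x,t)$.
Then $(u,\nabla u,\nabla^2u)$ at $x$ solves the ODE for $f_\rho$ and its first two variational equations on an interval of length at most $S$. The errors come from $\D\Delta\nabla^ju$ and are at most $C_S\ep_0$.
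Gronwall's inequality gives both assertions.
\end{proof}

At points of large age, the solution is close to a single orbit with a quadratic delay.

\begin{lem}[Liouville property]\label{lem-old}
Consider a sequence of solutions $u^{(i)}$, flat on $[0,t_i]$ for possibly different weights. Let $(x_i,t_i)$ be points at which $\rho_i\to0$, $\ep_i\to0$ and $t_i/\rho_i\to\infty$.
Then there are $Y_*\in K$ and a polynomial $q\ge0$ on $\R^d$ of degree at most two, with $q(0)=1$, such that along a subsequence
\begin{equation}\label{model}
\rho_i^\Lambda u^{(i)}(x_i+\ell_iz,\ t_i+\rho_i\tau)\ \longrightarrow\ v(z,\tau)=\varphi^0_{\tau+1-q(z)}(Y_*).
\end{equation}
The convergence is locally uniform on $\{\tau\le0,\ \tau<q(z)\}$, together with four $z$-derivatives.
\end{lem}

\begin{proof}
Let $v_i$ be the left-hand side of \eqref{model}, and let $\theta_i(z,\tau)=\rho/\rho_i$.
We have $\ep/\ep_i\le\max(1,\theta_i)$, so \eqref{lip} gives $|\nabla_z\theta_i|\le C(1+\theta_i)$.
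By \eqref{clock}, $\partial_\tau\theta_i\to-1$ locally uniformly.
Along a subsequence, therefore, $\theta_i\to q(z)-\tau$ for some function $q\ge0$ with $q(0)=1$.

Where this limit is positive, $\ep/\ep_i\to1$, and $m$ spatial derivatives of $v_i$ are locally bounded. Also
\[
\partial_\tau v_i=\ep_i\D\Delta v_i+f_{\rho_i}(v_i).
\]
By the Arzel\`a--Ascoli theorem, a subsequence converges as stated to some $v$ with values in $\cC$. The limit satisfies
\[
v_\tau=f_0(v),\qquad \theta:=\theta(v)=q(z)-\tau,\qquad |\theta^\Lambda\nabla^jv|\le\theta^{-j/2}\quad(1\le j\le4).
\]
In particular, $q$ is $C^2$.
For each $z$, the orbit $v(z,\cdot)$ stays in $\cC$ for all negative times, so it lies over $K_\infty$.

The components of $\xi=\nabla v+f_0(v)\nabla q$ solve the variational equation and lie in $\ker\theta'(v)$.
For fixed $z$, we have $|\theta^\Lambda\xi|=O(\theta^{-1/2})$ as $\tau\to-\infty$.
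By \eqref{lin}, for fixed $\tau$ and $\tau'\to-\infty$,
\[
|(\theta^\Lambda\xi)(\tau)|\le C\big(\theta(\tau')/\theta(\tau)\big)^{\lambda}\,\theta(\tau')^{-1/2}\longrightarrow0 .
\]
So $\xi=0$. This means that $v(z,\tau+q(z)-1)$ does not depend on $z$.
Hence $v=U(\tau+1-q(z))$, where $U(\tau)=\varphi_\tau^0(Y_*)$ and $Y_*=v(0,0)\in K$.

Since $U'\ne0$, the function $q$ is $C^4$.
Differentiate the formula for $v$ three times in $z$ and apply $\theta'(v)$.
As $\theta'(U)U'=-1$ and $\theta'(U)U^{(j)}=O(\theta^{1-j})$, we obtain
\[
\nabla^3q=\theta'(v)\nabla^3v+O(\theta^{-1})=O(\theta^{-1/2}).
\]
Letting $\tau\to-\infty$ gives $\nabla^3q=0$.
\end{proof}

We call $v$ in \eqref{model} a \emph{model}. Since $q\ge0$ and $q(0)=1$,
\begin{equation}\label{glaeser}
\nabla^2q\ge0,\qquad |\nabla q(0)|^2\le2\|\nabla^2q\| .
\end{equation}
Where $\rho<r_2$, we define $Y=\theta^\Lambda u\in M$ and the \emph{normalized curvature}
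\[
H=\theta'(Y)u_2=\ep^{-1}\theta'(u)\nabla^2u,
\]
which is a symmetric $d\times d$ matrix. In a model,
\begin{equation}\label{jets}
u_1=-\theta^{-1/2}f_0(Y)\nabla q,\qquad H=\nabla^2q+O(|\nabla q|^2/\theta).
\end{equation}

\subsection{The law of the curvature}

Let $u$ be flat on $[0,t_1]$, and fix $x$ with $\rho(x,0)<r_2$.
We use $s=-\log\theta(u(x,t))$ as time, and write $s_0$ and $s_1$ for its values at $t=0$ and $t=t_1$. A dot denotes $d/ds$.
By \eqref{weights} and \eqref{clock},
\[
\dot\ep=-\kappa\ep^2,\qquad \frac{d}{ds}=\big(1+O(\ep+\theta^\sigma)\big)\,\theta\,\partial_t .
\]

\begin{lem}\label{lem-grad}
For $s_0\le s\le s_1$, we have $|u_1|\le C\big(e^{-c(s-s_0)}+e^{-c(s_1-s)}+\ep\big)$.
\end{lem}

\begin{proof}
Let $P=\theta'(Y)u_1=\ell\,\nabla\theta/\theta$.
Differentiating $\partial_t\theta=-1+\theta'(u)(\D\Delta u+f-f_0)$ in $x$ gives $\dot P=\frac12P+O(\ep+\theta^\sigma)$.
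Since $P$ is bounded, integration backward from $s_1$ yields
\[
|P|\le C\big(e^{-(s_1-s)/2}+\ep+\theta^\sigma\big).
\]
Next, up to errors $O(\ep+\theta^\sigma)$, the function $Y$ solves \eqref{balance}, and $\dot u_1=(-\frac12-\Lambda+f_0'(Y))u_1$.
For fixed $S$, therefore,
\[
u_1(s+S)=e^{-S/2}\Phi_S'(Y(s))\,u_1(s)+O(\ep+\theta^\sigma).
\]
Write $u_1=\xi-f_0(Y)P$ with $\theta'(Y)\xi=0$. By \eqref{lin} and $\lambda<1/2$, we can fix $S$ so that
\[
|u_1(s+S)|\le\tfrac12|u_1(s)|+C\big(|P(s)|+\ep+\theta^\sigma\big).
\]
Iterate this inequality, using $\theta^\sigma\le e^{-\sigma(s-s_0)}$ and $\ep(s')\le(1+s-s')\ep(s)$ for $s'\le s$.
\end{proof}

\begin{prop}[Law of the curvature]\label{prop-law}
For every $\eta>0$ there is $\eta'>0$ with the following property.
Suppose that, on $[s',s'']\subset[s_0,s_1]$, the quantities $\theta$, $\ep$, $\theta/t$ and $|u_1|$ at $x$ are at most $\eta'$.
Then each ordered eigenvalue $h$ of $H(x,\cdot)$ satisfies
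\begin{align}
h(s'')-h(s')&\le\int_{s'}^{s''}\big(\kappa h-2b_-h^2+\eta\big)\,\ep\,ds+\eta,\label{upper}\\
h(s'')-h(s')&\ge\int_{s'}^{s''}\big(\kappa h-2b_+h^2-\eta\big)\,\ep\,ds-\eta.\label{lower}
\end{align}
\end{prop}

\begin{proof}
We have
\[
\partial_t\big(\theta'(u)\nabla^2u\big)=\theta''(u)(u_t,\nabla^2u)+\theta'(u)\big[\D\Delta\nabla^2u+f'(u)\nabla^2u+f''(u)(\nabla u,\nabla u)\big].
\]
Differentiating \eqref{theta-id} gives $\theta''(f_0,w)+\theta'f_0'w=0$ for every $w$, which cancels the leading reaction terms.
After normalization we obtain
\begin{equation}\label{Hdot}
\dot H=\ep(\kappa H+B)+O(\mathcal R),\qquad \mathcal R=|u_1|^2+\theta^\sigma+\ep^2,
\end{equation}
where
\[
B=\theta''(Y)(\D\tr u_2,\,u_2)+\theta'(Y)\,\D\tr u_4 ,
\]
and $\tr$ contracts two spatial indices.
Since $|u_1|^2\le\eta'|u_1|$, Lemma \ref{lem-grad} gives
\begin{equation}\label{Rint}
\int_{s'}^{s''}\mathcal R\,ds\le C(\eta')^{\sigma}\Big(1+\int_{s'}^{s''}\ep\,ds\Big).
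\end{equation}

We now compute $B$ at $z=0$ for a model with $\nabla q(0)=0$. In that case $H=\nabla^2q$ is constant in time.
The identity
\[
\nabla^2\Delta\,(z\cdot Hz)^2=8(\tr H)H+16H^2
\]
shows that
\[
u_2=-f_0(Y)H,\qquad \tr u_4=f_0'(Y)f_0(Y)\big[(\tr H)H+2H^2\big].
\]
By the definition of $b$ and \eqref{adot},
\begin{equation}\label{Bmodel}
B=-2b(Y)H^2-\dot a(Y)(\tr H)H .
\end{equation}
Here $Y$ runs along an orbit in $K$, and $a$ and $H$ are bounded.
So we can fix $S$ such that the average of \eqref{Bmodel} over any interval of length $S$ is within $\eta/8$ of $-2\beta H^2$, for some $\beta\in[b_-,b_+]$.

Divide $[s',s'']$ into intervals $J$ of length $S$ and one shorter interval.
Apply Lemma \ref{lem-old} at the right endpoint of $J$.
If $\eta'$ is small enough, then $Y$, $u_2$ and $u_4$ are as close as we wish on $J$ to those of a model. This model has $\nabla q(0)=0$, because $|u_1|\le\eta'$.
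In particular, $H$ is nearly constant on $J$, and so is $\ep$ in ratio.
Integrating \eqref{Hdot}, we find that $H$ is changed across $J$ into
\[
H+\ep S(\kappa H-2\beta H^2)+E_J,\qquad \|E_J\|\le\tfrac14\eta\,\ep S+C\int_J\mathcal R\,ds ,
\]
where $\beta\in[b_-,b_+]$ depends on $J$.
For small $\ep S$, the map $h\mapsto h+\ep S(\kappa h-2\beta h^2)$ is increasing on the bounded range of $h$.
By Weyl's inequality, each ordered eigenvalue obeys the same formula with the same error bound.
The shorter interval contributes at most $CS\eta'+C\int\mathcal R\,ds$.
Summation and \eqref{Rint} give \eqref{upper} and \eqref{lower}.
\end{proof}

We shall use two consequences repeatedly.
If the integrand in \eqref{upper} is negative whenever $h$ is above some level, then a function $h$ that starts below this level never exceeds it by more than $\eta$. To see this, take for $s'$ the last time at which $h$ is at that level.
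The corresponding statement holds for \eqref{lower}.

\subsection{Stability and blow-up profiles}

\begin{thm}[Stability]\label{thm-stable}
Suppose that $b_->0$.
Let $\cK\subset\cU$ be compact with $T_*=\min_{\cK}t_{\max}<\infty$, and suppose that every $v\in\cK$ with $t_{\max}(v)=T_*$ belongs to $\cB$.
Then there are $C,r_2>0$ and a compact set $\cX_*\subset\cU$ such that, for every $\eta>0$, the following holds with some $\delta>0$.

Let $u_0$ be continuous, let its range be within Hausdorff distance $\delta$ of $\cK$, and let $|u_0(x)-u_0(y)|\le\delta$ whenever $|x-y|\le1$.
Then the solution of \eqref{PDE} blows up at a time $T$ with $|T-T_*|\le\eta$.
For $T_*/2\le t<T$, each value $u(x,t)$ lies in $\cX_*$ or in $\cC_{r_2}$. In the latter case,
\begin{equation}\label{main-est}
|\theta^\Lambda\nabla^ju|\le\Big(\frac1\theta\min\Big\{\eta,\frac{C}{|\log\theta|}\Big\}\Big)^{j/2},\qquad j=1,2 .
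\end{equation}
Moreover, ${\rm dist}(\theta^\Lambda u,K)\to0$ uniformly as $\theta\to0$, and
\begin{equation}\label{rate}
\inf_x\theta=(T-t)\big(1+O(1/|\log(T-t)|)\big)\qquad(t\to T).
\end{equation}
\end{thm}

The choice $\cK=\{v\}$ gives the $L^\infty$ stability of homogeneous blow-up.
The theorem also applies to $u_0(x/L)$ for large $L$, when $u_0$ is uniformly continuous and its range has closure $\cK$. This is the limit of small diffusion.

\begin{proof}
\emph{Step 1: flatness persists.}
Put $C_K=\max_K|f_0|$, and fix $\kappa\in(0,1]$ with $C_K\sqrt{\kappa/b_-}<\eta_1$.
We claim that there is $\eta_2\in(0,\eta_1]$ such that every solution with $\ep_0,\rho_0,\iota\le\eta_2$ is flat for as long as it exists.
By Lemma \ref{lem-close} and continuity, it suffices to show that flatness implies $|u_1|\le\eta_1$.

If this fails, there are solutions with $\ep_0,\rho_0,\iota\to0$ that are flat on $[0,t_i]$ and have $|u_1(x_i,t_i)|>\eta_1$.
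By Lemma \ref{lem-young}, the ages of these points tend to infinity. Since $t_i\le2\rho_0$, also $\rho_i\to0$.
Let $q$ be the polynomial given by Lemma \ref{lem-old}, and let $h$ be the largest eigenvalue of $H(x_i,\cdot)$.

Fix $\eta>0$ in Proposition \ref{prop-law}.
By Lemma \ref{lem-grad}, that proposition applies on $[s_0+S,s_1-S]$ when $S$ and then $i$ are large.
By Lemma \ref{lem-young}, $h(s_0+S)\to0$.
Let $h_\eta$ be the positive root of $\kappa h-2b_-h^2+\eta=0$. Then \eqref{upper} gives $h(s_1-S)\le h_\eta+\eta$.
On the other hand, \eqref{jets} gives
\[
\lim_{i\to\infty} h(s_1-S)=\|\nabla^2q\|+O(e^{-S}).
\]
Letting $S\to\infty$ and then $\eta\to0$, we obtain $\|\nabla^2q\|\le\kappa/(2b_-)$.
Now \eqref{glaeser} and \eqref{jets} give
\[
\lim_{i\to\infty}|u_1(x_i,t_i)|\le C_K\sqrt{\kappa/b_-}<\eta_1,
\]
which is a contradiction.

\emph{Step 2: the solution becomes flat.}
Each point of $\cK$ has a compact neighborhood of one of two kinds. Either $t_{\max}>T_*$ on it, or the flow maps it into the interior of $\cC'_{r_1}$ at some time before $T_*$.
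A finite cover yields a compact set $\cX\subset\cU$ with
\[
\varphi_t(\cK)\subset{\rm int}\,\cX\cup{\rm int}\,\cC'_{r_1}\qquad(0\le t<T_*).
\]
We use this set $\cX$ in Step 1, and put $\cX_*=\cW\cap\{\rho=r_2\}$ and $\ep_0=\min(\eta,\eta_2)$.
Choose $t_*\in(T_*/2,T_*)$ so that $T_*-t_*$ and $\min_{\cK}\rho\circ\varphi_{t_*}$ are both less than $\ep_0/4$.

Let $\bar u_0$ be a mollification of $u_0$ at scale one. Then $u_0-\bar u_0$ and all derivatives of $\bar u_0$ are $O(\delta)$.
So $\varphi_t(\bar u_0)$ solves \eqref{PDE} on $[0,t_*]$ with an error $O(\delta)$ in every $C^j$ norm.
Gronwall's inequality and smoothing give $u-\varphi_t(\bar u_0)=O(\delta)$ in $C^m$ for $T_*/2\le t\le t_*$.
For small $\delta$, this proves \eqref{main-est} on that interval.
It also shows that the solution restarted at $t_*$ has $\rho_0\le\ep_0/2$ and $\iota\le\eta_2$.

\emph{Step 3: conclusion.}
By Step 1, the restarted solution stays flat. This gives \eqref{main-est} and $T-t_*\le2\rho_0$, hence $|T-T_*|\le\eta$.
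As $t\to T$ we must have $\inf_x\rho\to0$, since otherwise the solution would continue.
So $u$ blows up, and integration of \eqref{clock} gives \eqref{rate}.
Finally, if $\theta\to0$, then $\ep\to0$ and the age tends to infinity. Lemma \ref{lem-old} then gives ${\rm dist}(Y,K)\to0$.
\end{proof}

A point $x_*$ is a \emph{blow-up point} if $u$ is unbounded near $(x_*,T)$.
For a flat solution, $\nabla\rho$ is bounded. So $x_*$ is a blow-up point if and only if $\rho(x_*,t)\to0$ as $t\to T$.

\begin{thm}[Profiles]\label{thm-profile}
Suppose that $b_->0$. Let $u$ be flat with $\kappa>0$ up to its blow-up time, as the solutions in Theorem \ref{thm-stable} are, and let $x_*$ be a blow-up point.
Then there are points $Y_*(t)\in K$ and symmetric matrices $Q(t)$ such that
\begin{equation}\label{profile}
(T-t)^\Lambda\,u\big(x_*+z\sqrt{(T-t)|\log(T-t)|},\,t\big)-\varphi^0_{-z\cdot Q(t)z}\big(Y_*(t)\big)\longrightarrow0
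\end{equation}
as $t\to T$, locally uniformly in $z$.
Each ordered eigenvalue of $Q(t)$ either tends to $0$ or has all its limit points in $[1/(4b_+),1/(4b_-)]$.

If $b_-=b_+=\bar b$ and no eigenvalue tends to $0$, then $Q(t)\to I/(4\bar b)$, and
\begin{equation}\label{final}
\lim_{t\to T}\theta(u(x,t))\sim\frac{|x-x_*|^2}{8\bar b\,\big|\log|x-x_*|\big|}\qquad(x\to x_*).
\end{equation}
\end{thm}

When $K=\{Y_0\}$, the profile in \eqref{profile} is $(1+z\cdot Qz)^{-\Lambda}Y_0$.

\begin{proof}
At $x_*$ we have $\theta\sim T-t$, $\ep\sim1/(\kappa s)$ and $\ell^2\sim\kappa(T-t)|\log(T-t)|$.
Lemma \ref{lem-grad} with $s_1\to\infty$ gives $u_1\to0$.
So every model at $x_*$ has $\nabla q(0)=0$, and $\nabla^2q$ is the limit of $H$.
This proves \eqref{profile} with $Q=H/(2\kappa)$ and $Y_*(t)$ a point of $K$ nearest to $Y$.
By \eqref{glaeser}, every eigenvalue $h$ of $H$ has $\liminf h\ge0$.

For each $\eta>0$, Proposition \ref{prop-law} applies at all sufficiently late times. Also $\int^\infty\ep\,ds=\infty$.
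Since $h$ is bounded, \eqref{upper} forces it to return below $h_\eta+\eta$, after which it stays below $h_\eta+2\eta$.
Hence $\limsup h\le\kappa/(2b_-)$.

Suppose that $\limsup h>0$, and take $c>0$ so small that $h\ge2c$ at arbitrarily late times.
For $\eta$ small, the integrand in \eqref{lower} is bounded below by a positive constant on $[c,\kappa/(2b_+)-c]$.
From one of those times on, $h$ cannot fall to $c$. It must then reach $\kappa/(2b_+)-c$, and it cannot afterwards fall more than $\eta$ below that level.
As $c$ is arbitrarily small, $\liminf h\ge\kappa/(2b_+)$.

To prove \eqref{final}, define $t$ by $|x-x_*|^2=(T-t)|\log(T-t)|$.
By \eqref{profile},
\[
\theta(u(x,t))=(T-t)\big(1+1/(4\bar b)+o(1)\big).
\]
By \eqref{clock}, $\theta$ decreases by $(1+o(1))(T-t)$ during the remaining time.
It remains to note that $|\log(T-t)|\sim2\big|\log|x-x_*|\big|$.
\end{proof}

\subsection{Single-point blow-up and instability}

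The last two theorems use the same initial data. Take $\cX=\emptyset$.
Fix $v\in\cB$, and put $V(t)=\varphi_t(v)$, $T_*=t_{\max}(v)$ and $\phi(X)=1-e^{-|X|^2/2}$.
For small $\delta$ and large $L$, consider
\begin{equation}\label{data}
u_0(x)=V\big(-\delta\phi(x/L)\big)+w_0(x),\qquad \|w_0\|_\infty<L^{-m-2}.
\end{equation}
The ODE carries the first term to $\bar u=V(t-\delta\phi(x/L))$. The remaining lifespan of $\bar u$ at $x$ is
\[
\Theta=T_*-t+\delta\phi(x/L),
\]
and $\nabla^2\Theta=h_0I$ at the origin, where $h_0=\delta/L^2$.

We have $\theta(\bar u)=(1+O(\Theta^\sigma))\Theta$, and $\theta^j\theta^\Lambda V^{(j)}$ is bounded near $T_*$.
Where $t\ge T_*-\delta$ and $\delta\phi\le2\Theta$, we also have $|\nabla^j\Theta|\le Ch_0^{j/2}\Theta^{1-j/2}$. In this region, therefore,
\begin{equation}\label{ubar}
|\theta^\Lambda\nabla^j\bar u|\le C_1(h_0/\theta)^{j/2}\qquad(1\le j\le m),
\end{equation}
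with $C_1$ independent of $\delta$ and $L$.

Fix $t_*<T_*$. In the variable $x/L$ the diffusion matrix is $L^{-2}\D$.
Gronwall's inequality in that variable, together with smoothing for the contribution of $w_0$, gives
\begin{equation}\label{approx}
\|\nabla^j(u-\bar u)(\cdot,t_*)\|_\infty=O(L^{-j-2})\qquad(0\le j\le m).
\end{equation}
We restart the solution at $t_*$ and measure ages from $t_*$.
We first take $(T_*-t_*)/\delta$ small and then $L$ large. The symbol $o(1)$ refers to this limit and is uniform in $w_0$.
If $\ep_0\ge Nh_0$ with $N\ge1$ and $\ep_0=o(1)$, then in the cases used below ($\ep_0=Nh_0$, or $\kappa=0$) we have $\iota\le2C_1N^{-1/2}$.

\begin{lem}\label{lem-core}
Fix $N\ge1$. Let $E(t)$ be continuous and nondecreasing on $[t_*,T)$, with $E(t_*)=Nh_0$ and $\sup E=o(1)$. If $\kappa>0$, assume that $E$ is constant.
Suppose that, for each $t<T$, the solution is flat on $[t_*,t]$ with $\ep_0=E(t)$. Use this weight at time $t$.
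Then there is a blow-up point, and each blow-up point $x_*$ has the following properties.
\begin{enumerate}
\item[(i)] $\theta(x_*,t)=(1+o(1))(T-t)$, and $\theta(x,t)\ge(1-o(1))(T-t)$ for all $x$.
\item[(ii)] At points of bounded age, $|u_1|\le2C_1N^{-1/2}+o(1)$. If $(x_*,t)$ has bounded age, then $H(x_*,t)=(h_0/E(t))I+o(1)$.
\item[(iii)] Uniformly in $t$, we have $u_1(x_*,t)=o(1)$.
\item[(iv)] Let $0<c_0\le1/N$ be fixed. Suppose that $H(x_*,t)\ge c_0I$ and $\theta(x,t)\le(1+c_0/4)\,\theta(x_*,t)$ for $t_*\le t\le t'$. Then $|x-x_*|<\ell(x_*,t')$.
\end{enumerate}
\end{lem}

\begin{proof}
Points with $|x|\ge L$ start with $\theta\ge c\delta$, which is much larger than $\rho_0$. They stay away from blow-up, so a blow-up point exists by compactness.
Property (i) follows from \eqref{clock}.
At $t=t_*$, it shows that $T=T_*+o(\rho_0)$ and $|x_*|=o(\sqrt{\rho_0/h_0})$.

At points of bounded age, Lemma \ref{lem-young} and \eqref{approx} allow us to replace $u$ by $\bar u$, up to $o(1)$ in the normalized derivatives of order at most two.
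Since $T=T_*+o(\rho_0)$, these points satisfy $\delta\phi\le2\Theta$.
So \eqref{ubar} and the formula for $\Theta$ give (ii).

Next we show that, uniformly in $t$ and for $|z|=1$,
\begin{equation}\label{parabola}
u_1(x_*,t)=o(1),\qquad \frac{\theta(x_*+\ell z,t)}{\theta(x_*,t)}=1+\tfrac12z\cdot H(x_*,t)z+o(1).
\end{equation}
It suffices to check this along sequences for which the age of $(x_*,t)$ is bounded or tends to infinity.
In the first case it follows from the formula for $\Theta$.
In the second case, (i) shows that every model at $x_*$ has $q\ge q(0)$. Then $\nabla q(0)=0$, and \eqref{parabola} follows from \eqref{jets}.
This proves (iii).

Under the hypotheses of (iv), we have $|x-x_*|<\ell(x_*,t_*)$. Indeed, $\Theta$ increases with $|x|$, and it exceeds its minimum by a factor $1+1/(2N)+o(1)$ at that distance.
By \eqref{parabola}, the equality $|x-x_*|=\ell(x_*,t)$ cannot hold at any time up to $t'$.
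Continuity in $t$ gives (iv).
\end{proof}

\begin{thm}[Single-point blow-up]\label{thm-single}
Suppose that $b_->0$, and let $v\in\cB$.
Every $L^\infty$ neighborhood of the constant $v$ contains a nonempty open set of continuous data with the following property.
The solution blows up at exactly one point, and Theorem \ref{thm-profile} holds there with no eigenvalue of $Q(t)$ tending to $0$.
\end{thm}

\begin{proof}
Use the data \eqref{data}, with $\kappa$ and $\eta_2$ as in Step 1 of the proof of Theorem \ref{thm-stable}.
Take $\ep_0=Nh_0$, where $N$ is so large that $2C_1N^{-1/2}\le\eta_2$ and $1/N<\kappa/(4b_+)$.
The solution is then flat up to $T$, and Lemma \ref{lem-core} applies with $E\equiv Nh_0$.

Let $x_*$ be a blow-up point.
By (ii), $H(x_*,t)=I/N+o(1)$ while the age is bounded.
By (iii), Proposition \ref{prop-law} applies once the age is large.
For small $\eta$, the integrand in \eqref{lower} is positive for $1/(2N)\le h\le1/N$. Hence $H(x_*,t)\ge I/(2N)$ at all times, and no eigenvalue of $Q$ tends to $0$.

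If $x$ is also a blow-up point, then $\theta(x,t)/\theta(x_*,t)=1+o(1)$ by (i).
So (iv) gives $|x-x_*|<\ell(x_*,t)$ for all $t$. Since $\ell(x_*,t)\to0$, we have $x=x_*$.
The data \eqref{data} form an open set as $w_0$ varies.
\end{proof}

\begin{thm}[Instability]\label{thm-unstable}
Suppose that $b_+<0$, and let $v\in\cB$.
There is $\eta_0>0$ such that, for every $\delta'>0$, the following holds for some smooth $u_0$ with $\|u_0-v\|_{C^m}\le\delta'$.
Before its maximal existence time, the solution reaches a point at which
\[
u\in\cC,\qquad \theta\le\delta',\qquad \theta^{1/2}|\theta^\Lambda\nabla u|\ge\eta_0 .
\]
\end{thm}

Thus the scale-invariant gradient, which is uniformly small in Theorem \ref{thm-stable}, reaches a fixed size however small the perturbation is.

\begin{proof}
We may take $d=1$, since functions of $x_1$ give solutions in every dimension.
Use the data \eqref{data} with $w_0=0$ and $\delta$ small compared with $\delta'$. Take $\kappa=0$, and fix $N$ with $2C_1N^{-1/2}\le\eta_1/2$.

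Let $E(t)$ be the smallest $\ep_0\ge Nh_0$ for which $u$ is flat on $[t_*,t]$.
As long as $E\le\eta_1$, the values of $u$ stay in the interior of $\cW$, and $E$ is continuous and nondecreasing.
By Lemma \ref{lem-close} and the minimality of $E$, we have:
\begin{itemize}
\item[(S)] if $E(t)>Nh_0$, there is a point $(x_0,t_0)$ with $t_0\le t$ at which $|u_1|>\eta_1$ for the weight $E(t)$.
\end{itemize}
At such a point, $\theta^{1/2}|\theta^\Lambda u_x|>\eta_1\sqrt{E(t)}$ and $\theta\le3\delta$.
It therefore suffices to find $\ep_*>0$ such that, for every small $\delta$, some choice of $t_*$ and of a large $L$ makes $E$ reach $\ep_*$.

Suppose that there is no such $\ep_*$. Then $\sup E=o(1)$ along a sequence of parameters chosen as above, and Lemma \ref{lem-core} applies.
Let $x_*$ be a blow-up point, and let $\mathfrak h(t)=\theta'(u)u_{xx}$ at $(x_*,t)$. For a weight $\ep_0$ we have $H=\mathfrak h/\ep_0$.
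While $(x_*,t)$ has bounded age, so do all earlier points, by (i). By (ii) and (S), we then have $E=Nh_0$ and $\mathfrak h=(1+o(1))E/N$.

Put
\[
c_q=\frac{\eta_1^2}{2C_K^2},\qquad c_1=\tfrac12\min\{1/N,\,c_q\},\qquad C_K=\max_K|f_0| .
\]
We claim that
\begin{equation}\label{claim}
\mathfrak h(t)>\tfrac14c_1E(t)\qquad(t_*\le t<T).
\end{equation}
If not, let $t_2$ be the first time of equality. The age of $(x_*,t_2)$ tends to infinity along the sequence.
We shall find $t_1\le t_2$, with $(x_*,t_1)$ of as large an age as we wish, such that
\begin{equation}\label{t1}
\mathfrak h(t_1)\ge c_1E(t_2).
\end{equation}

If $E(t_2)=Nh_0$, any time at which the age has a large fixed value will do.
Otherwise, take $(x_0,t_0)$ from (S) with $t=t_2$. By (ii), applied with the weight $E(t_2)$, its age tends to infinity. (The proof of (ii) holds for any larger admissible weight.)
By \eqref{glaeser} and \eqref{jets}, the model at this point has $q''\ge c_q$.
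For a large fixed $R$, define $t_1<t_0$ by $\theta(x_0,t_1)=R\,\theta(x_0,t_0)$.
By \eqref{clock} and (i),
\[
\frac{\theta(x_0,t)}{\theta(x_*,t)}\le1+\frac1{R-1}+o(1)\qquad(t\le t_1).
\]
So (iv), with $c_0=c_1/4$, gives $|x_0-x_*|<\sqrt{\theta(x_*,t_1)/E(t_1)}$.

By \eqref{jets}, $H(x_0,t_1)\ge c_q/2$ for the weight $E(t_2)$, once $R$ is large. Hence $E(t_1)\ge cE(t_2)$.
It follows that, in the variables of the model at $(x_0,t_0)$, the point $x_*$ stays bounded. Let $z_*$ be a limit of it.
By (iii), $q'(z_*)=0$.
Then \eqref{jets} gives $\mathfrak h(t_1)/E(t_2)\to q''\ge2c_1$, which proves \eqref{t1}.

Now apply Proposition \ref{prop-law} at $x_*$ on $[t_1,t_2]$, with the constant weight $E(t_2)$. Its hypotheses hold by (iii).
Since $\kappa=0$ and $b_+<0$, the integrand in \eqref{lower} is positive for $h\ge c_1/2$ when $\eta$ is small.
Thus $\mathfrak h(t_2)\ge(c_1-\eta)E(t_2)$, contrary to the definition of $t_2$. This proves \eqref{claim}.

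Finally, let $E_\infty=\lim_{t\to T}E(t)$.
By \eqref{claim}, $\mathfrak h\ge c_1E_\infty/8$ at all late times.
For the constant weight $E_\infty$, the integrand in \eqref{lower} is then bounded below by a positive constant, and $\int^\infty\ep\,ds=\infty$.
Hence $\mathfrak h/E_\infty\to\infty$, which contradicts flatness.
\end{proof}

\section{Examples of blow-up revisited with diffusion}
\label{sec-ex}

For $u_t=\Delta u+u^p$, formula \eqref{b-root} gives $b=p/(p-1)$. Then \eqref{profile} becomes the classical profile
\[
\Big(p-1+\frac{(p-1)^2}{4p}|z|^2\Big)^{-1/(p-1)}.
\]
We turn to systems.

\subsection{Keyfitz--Kranzer-type system}

We add diffusion to an example of \cite{KMOT}:
\[
u_t=d_1\Delta u+u^2-v,\qquad v_t=d_2\Delta v+\tfrac13u^3-u,\qquad d_1,d_2>0 .
\]
Here $\Lambda={\rm diag}(1,2)$. For the root $Y_0=(3-\sqrt3,\ 9-5\sqrt3)$,
\[
A=\begin{pmatrix}5-2\sqrt3&-1\\12-6\sqrt3&-2\end{pmatrix},\qquad {\rm Spec}(A)=\{1,\ 2-2\sqrt3\},
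\]
so Proposition \ref{prop-root} applies.
We have $\zeta=(3,-1)$, and $\Lambda Y_0$ is parallel to $(1,\ 4-2\sqrt3)$. Therefore
\[
b=\frac{6\big(d_1-(2-\sqrt3)\,d_2\big)}{2\sqrt3-1}.
\]
This blow-up is stable when $d_2/d_1<2+\sqrt3$, and unstable when $d_2/d_1>2+\sqrt3$.

\subsection{Cyclic systems with unequal diffusion}

Consider positive solutions of
\[
\partial_tu_i=\mu_i\Delta u_i+u_{i+1}^{p_i},\qquad \mu_i>0,\quad p_i>1,\quad i\in\mathbb Z/n\mathbb Z .
\]
Take $k=1$, and define $\alpha_i>0$ by $\alpha_i+1=p_i\alpha_{i+1}$. The balance law has a unique positive root $Y_0$.
After conjugation by ${\rm diag}(Y_0)$, the matrix $A$ acts by $(Aw)_i=\alpha_i(p_iw_{i+1}-w_i)$.
Its characteristic equation is
\[
\prod_i(\Lambda_{ii}+z)=\prod_i(\alpha_i+1),\qquad \Lambda_{ii}=\alpha_i .
\]
For the eigenvalue $z=1$, the right and left eigenvectors have components $\alpha_i$ and $1/(\alpha_i(1+\alpha_i))$. Hence
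\[
b=\frac{\sum_i\mu_i}{\sum_i(1+\alpha_i)^{-1}}>0 .
\]

For $n\le4$, the root is always a sink.
Indeed, $z=1$ is the only nonnegative real solution, and it is simple. If ${\rm Re}\,z\ge0$ and ${\rm Im}\,z>0$, the arguments of the factors add up to a number in $(0,2\pi)$.
For general $n$ and equal exponents $p_i=p$, the root is a sink exactly when $p\cos(2\pi/n)<1$.

In these cases Theorems \ref{thm-stable}, \ref{thm-profile} and \ref{thm-single} apply for all diffusion coefficients.
For $n=2$, the number $1/(4b)$ is the profile constant found in \cite{GNZ}.
For larger $n$, we obtain single-point blow-up with the profile anticipated in a remark of that paper, together with its constant.

\subsection{Complex Ginzburg--Landau equation}

Let $\cU=\mathbb C\setminus\{0\}$, $p>1$, and
\[
u_t=(1+ic_1)\Delta u+(1+ic_2)|u|^{p-1}u-\gamma u,\qquad c_1,c_2,\gamma\in\R .
\]
The horizon is a circle on which the flow is a rotation, and we take it as $K_\infty$.
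Here $\theta=|u|^{1-p}/(p-1)$, and the orbits of $f_0$ are multiples of $\theta^{-(1+ic_2)/(p-1)}$. So $b$ is constant:
\[
b=\frac{{\rm Re}\,[(1+ic_1)(1+ic_2)(p+ic_2)]}{p-1}=\frac{p-c_2^2-c_1c_2(p+1)}{p-1}.
\]
The condition $b>0$ is the hypothesis under which stable solutions are constructed in \cite{MaZ,CHNW}.
Our theorems show that the homogeneous blow-up is stable in this whole range, and unstable whenever $b<0$.

\subsection{Stable blow-up with a prescribed attractor}

Let $X$ be a polynomial vector field on $\R^{n-1}$, of degree at most $k+1$ with $k\in\mathbb N$, which has an attractor. Consider the polynomial system
\[
v_t=\Delta v+v^{k+1},\qquad w_t=\D_1\Delta w+v^kw+\nu\,v^{k+1}X(w/v),
\]
where the eigenvalues of $\D_1$ have positive real parts.
For $v>0$ we have $\theta=v^{-k}/k$ and $b=(k+1)/k$. On $M$, the balance law is $\dot W=(\nu/k)X(W)$ with $W=w/v$.
Assumption \ref{ass-K} holds for small $\nu>0$.

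By Theorem \ref{thm-single}, an open set of data leads to single-point blow-up.
At the blow-up point, $w/v$ follows this flow in logarithmic time, with errors that tend to zero. Its limit set is thus a nonempty invariant subset of the attractor.
With $k=1$ and $n=4$, the field $X$ can be the Lorenz field.
If the attractor is a torus with an irrational linear flow, the limit set is the whole torus. The blow-up is then stable, and it is asymptotically neither self-similar nor discretely self-similar.

\section*{Concluding Remarks}

For attractors at infinity, the description of blow-up by the balance law carries over to reaction-diffusion systems once one further quantity, the mean of $b$, is known.
We close with the questions that our results leave open.

\subsection*{Borderline cases}
We do not treat the case $b_-\le0\le b_+$. For the Ginzburg--Landau equation with $b=0$, special solutions are constructed in \cite{DNZ}.
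We have also not proved that the bound $1/2$ in Assumption \ref{ass-K} is necessary.

\subsection*{Beyond the neighborhood of the ODE}
All our statements concern solutions that start close to ODE behavior.
When $b_+<0$, we do not know what happens after a solution leaves this regime. In particular, Theorem \ref{thm-unstable} does not exclude stable blow-up of another kind.

\subsection*{Saddle-type roots}
The existence criterion of \cite{KMOT} also covers roots of saddle type.
For \eqref{PDE}, such roots should give single-point blow-up on sets of finite codimension, counted by the eigenvalues $\lambda_i-j/2$. This is not proved here.

\begin{thebibliography}{99}

\bibitem{AHV}
D.~Andreucci, M.A.~Herrero and J.J.L.~Vel\'azquez.
Liouville theorems and blow up behaviour in semilinear reaction diffusion systems.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 14:1--53, 1997.

\bibitem{BK}
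J.~Bricmont and A.~Kupiainen.
Universality in blow-up for nonlinear heat equations.
\emph{Nonlinearity}, 7:539--575, 1994.

\bibitem{CHNW}
J.~Chen, T.Y.~Hou, V.T.~Nguyen and Y.~Wang.
On the stability of blowup solutions to the complex Ginzburg--Landau equation in $\R^d$.
arXiv:2407.15812, 2024.

\bibitem{DNZ}
G.K.~Duong, N.~Nouaili and H.~Zaag.
Construction of blowup solutions for the complex Ginzburg--Landau equation with critical parameters.
arXiv:1912.05922, 2019.

\bibitem{FK}
S.~Filippas and R.V.~Kohn.
Refined asymptotics for the blowup of $u_t-\Delta u=u^p$.
\emph{Comm. Pure Appl. Math.}, 45:821--869, 1992.

\bibitem{FL}
A.~Friedman and A.A.~Lacey.
The blow-up time for solutions of nonlinear heat equations with small diffusion.
\emph{SIAM J. Math. Anal.}, 18:711--721, 1987.

\bibitem{GNZ}
T.-E.~Ghoul, V.T.~Nguyen and H.~Zaag.
Construction and stability of blowup solutions for a non-variational semilinear parabolic system.
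\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 35:1577--1630, 2018. arXiv:1610.09883.

\bibitem{HV}
M.A.~Herrero and J.J.L.~Vel\'azquez.
Blow-up behaviour of one-dimensional semilinear parabolic equations.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 10:131--189, 1993.

\bibitem{KMOT}
H.~Kodani, K.~Matsue, H.~Ochiai and A.~Takayasu.
Multi-order asymptotic expansion of blow-up solutions for autonomous ODEs. II -- Dynamical correspondence.
arXiv:2211.06868, 2022.

\bibitem{MaZ}
N.~Masmoudi and H.~Zaag.
Blow-up profile for the complex Ginzburg--Landau equation.
\emph{J. Funct. Anal.}, 255:1613--1666, 2008.

\bibitem{Mat18}
K.~Matsue.
On blow-up solutions of differential equations with Poincar\'e-type compactifications.
\emph{SIAM J. Appl. Dyn. Syst.}, 17:2249--2288, 2018.

\bibitem{Mat26}
K.~Matsue.
On algebraic-dynamical correspondence of oscillatory blow-up solutions for ODEs.
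arXiv:2610.05354, 2026.

\bibitem{MZ97}
F.~Merle and H.~Zaag.
Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$.
\emph{Duke Math. J.}, 86:143--195, 1997.

\bibitem{MZ98}
F.~Merle and H.~Zaag.
Optimal estimates for blowup rate and behavior for nonlinear heat equations.
\emph{Comm. Pure Appl. Math.}, 51:139--196, 1998.
See also: A Liouville theorem for vector-valued nonlinear heat equations and applications.
\emph{Math. Ann.}, 316:103--137, 2000.

\bibitem{NZ}
N.~Nouaili and H.~Zaag.
A Liouville theorem for vector valued semilinear heat equations with no gradient structure and applications to blow-up.
\emph{Trans. Amer. Math. Soc.}, 362:3391--3434, 2010.

\bibitem{PSKK}
S.~Popp, O.~Stiller, E.~Kuznetsov and L.~Kramer.
The cubic complex Ginzburg--Landau equation for a backward bifurcation.
\emph{Physica D}, 114:81--107, 1998.

\bibitem{Z01}
H.~Zaag.
A Liouville theorem and blowup behavior for a vector-valued nonlinear heat equation with no gradient structure.
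\emph{Comm. Pure Appl. Math.}, 54:107--133, 2001.

\end{thebibliography}

\end{document}
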